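\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\triv}{\mathbf{1}}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hdeg}{h-deg}
\DeclareMathOperator{\ldeg}{l-deg}

\begin{document}

\title[Normalization and duality of twisted Alexander invariants]
{A short proof of the normalization and duality of twisted Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitayama normalized the twisted Alexander invariants of a knot, and showed that the normalized invariants satisfy an exact duality formula and agree with normalized Reidemeister torsion.
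We give a short proof of these results.
It rests on one matrix over the group ring, which is read from a diagram and becomes its conjugate transpose when the diagram is turned over.
Neither Poincar\'e duality nor the vanishing of the Whitehead group is used.
\end{abstract}

\maketitle

%%%%%%% Section 1 %%%%%%%
\section{Introduction}

The twisted Alexander invariant of Lin \cite{L} and Wada \cite{Wad} assigns to a knot $K$ and an $n$-dimensional representation $\rho$ of its group a rational function, determined up to a monomial factor.
Kitano \cite{Ki} and Kirk and Livingston \cite{KL} identified it with Reidemeister torsion and proved its symmetry for orthogonal and unitary representations.
Kitayama \cite{K} removed the monomial factor.
He defined a function $\widetilde{\Delta}_{K,\rho}$ from a presentation of the knot group, showed that it is an invariant \cite[Theorem 4.5]{K}, and proved the equalities
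\[
\widetilde{\Delta}_{K,\rho^{\dagger}} = (-1)^n \, \overline{\widetilde{\Delta}_{K,\rho}},
\qquad
\widetilde{\Delta}_{K,\rho} = \widetilde{T}_{K,\rho}
\]
\cite[Theorems 5.9 and 5.7]{K}.
Here $\rho^{\dagger}$ is the conjugate dual of $\rho$, and $\widetilde{T}_{K,\rho}$ is a normalization of Turaev's sign-determined torsion.
In this paper we give a short proof of all three statements, for arbitrary representations.
(See Theorems \ref{thm_inv}, \ref{thm_dual} and \ref{thm_tor}.)

In \cite{K} the invariance depends on Wada's lemma that all Wirtinger presentations of a knot are strongly Tietze equivalent.
The two equalities depend on Poincar\'e duality for dual cell structures, Turaev's sign formulas for duals and extensions of chain complexes, the torsion of the boundary torus, and Waldhausen's theorem \cite{Wal} on Whitehead groups.
The duality theorems of Hillman, Silver and Williams \cite{HSW} and of Friedl, Kim and Kitayama \cite{FKK}, the latter for general $3$-manifolds, also follow Milnor's route \cite{M1} through Poincar\'e duality.
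Invariance proofs for related normalized invariants have been given by means of Markov moves \cite{B} and of bracket polynomials \cite{I}.

Our proof uses none of these results.
We cut a diagram into overpasses and underpasses and label each region by the class of a vertical line through it.
The jumps of the labels around the underpasses form a square matrix $N$, which is the Fox matrix up to diagonal factors.
Since the jumps along any closed curve add up to zero, turning the diagram over replaces $N$ by its conjugate transpose.
This gives the duality.
It also shows that any one relator may be discarded.
A Reidemeister move redraws a single underpass, and once the relator of that underpass is discarded, the move does not change the presentation at all.
This gives the invariance.
We need not follow signs or powers of $t$ through these steps, because the trivial representation recovers them at the end.

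The idea of comparing the presentations seen from above and from below is due to Torres and Fox \cite{TF}, who used it for the classical Alexander polynomial; see also \cite[Chapter IX]{CF}.
Our identity for $N$ is a form of their duality, and the labels are Dehn's generators.
The normalization by the trivial representation is Kitayama's.
What we add is the description by jumps and its use to obtain invariance and exact duality together.
The outside results we need are the rules of Fox calculus, Reidemeister's theorem and, only for the comparison with torsion, the basic facts of simple homotopy theory stated in Section 3.

Sections 2 and 3 recall Wada's invariant and Reidemeister torsion, with proofs of the elementary properties that we use.
In Section 4 we construct $N$ and prove the invariance.
In Section 5 we deduce the two equalities.

%%%%%%% Section 2 %%%%%%%
\section{Twisted Alexander invariants}

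Let $K$ be an oriented knot in $S^3 = \R^3 \cup \{\infty\}$ with exterior $E_K$ and group $G_K$.
Let $\mu \in G_K$ be a meridian and $\alpha \colon G_K \to \langle t \rangle$ the abelianization, with $\alpha(\mu) = t$.
A \textit{representation} is a homomorphism $\rho \colon G_K \to GL_n(F)$, where $F$ is a field with a possibly trivial involution.
Representations over an integral domain are included by passing to the quotient field.
We write $\triv$ for the trivial representation in $GL_1(\Q)$.

Put $\epsilon := \det \rho(\mu)$, and let $\Phi \colon \Z[G_K] \to M_n(F[t,t^{-1}])$ be the ring homomorphism induced by $\alpha \otimes \rho$.
The involution extends to $F(t)$ by $\bar{t} = t^{-1}$, and $\Z[G_K]$ has the involution $\bar{\gamma} = \gamma^{-1}$.
We write $M^*$ for the conjugate transpose of a matrix $M$, and set $\rho^{\dagger}(\gamma) := \rho(\gamma^{-1})^*$.

It is convenient to treat all representations at once.
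A \textit{family} $f$ assigns an element $f_{\rho} \in F(t)$ to every $\rho$.
Its \textit{dual} is the family $f^{\dagger}_{\rho} := \overline{f_{\rho^{\dagger}}}$.
A square matrix $M$ over $\Z[G_K]$ defines the family $(\Det M)_{\rho} := \det \Phi(M)$, and the definitions give
\begin{align}
(\Det M)^{\dagger} &= \Det M^*, \label{eq_star} \\
\Det(\pm \gamma)_{\rho} &= (\pm 1)^n (\epsilon t^n)^l \quad \text{if } \gamma \in G_K \text{ and } \alpha(\gamma) = t^l. \label{eq_unit}
\end{align}
If $\alpha(\gamma) \neq 1$, then $\Det(\gamma - 1)$ is nonzero for every $\rho$.

\begin{defn}
We write $f \doteq f'$ if $f' = \Det(u) f$ for some $u \in \pm G_K$.
\end{defn}

Note that $u$ may not depend on $\rho$.
This equivalence relation is preserved by $\dagger$.
Permuting the rows or columns of $M$ changes $\Det M$ only up to $\doteq$.

Let $P = \langle x_1, \dots, x_m \mid r_1, \dots, r_{m-1} \rangle$ be a presentation of $G_K$, let $A = (\partial r_i / \partial x_j)$ be its Fox matrix over $\Z[G_K]$, and let $A_k$ be $A$ without its $k$-th column.
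When $\alpha(x_k) = t^e$ with $e \neq 0$, \textit{Wada's invariant} is the family
\[ W(P,k) := \frac{\Det A_k}{\Det(x_k - 1)}. \]
Let $\varphi \colon \Z[G_K] \to \Z$ be the augmentation.
The matrix $\varphi(A_k)$ presents $H_1(E_K)/\langle x_k \rangle \cong \Z/e\Z$.
Hence $W(P,k)_{\triv}$ has a simple pole at $t = 1$, with residue
\begin{equation} \label{eq_res}
\det \varphi(A_k) / e = \pm 1.
\end{equation}

The \textit{strong Tietze transformations} replace a relator $r_i$ by $r_i^{-1}$, by $w r_i w^{-1}$ or by $r_i r_j$ with $j \neq i$, or add a generator $y$ together with a relator $y w^{-1}$.
Here $w$ is a word in $x_1, \dots, x_m$.
They generate the relation of \textit{strong Tietze equivalence}.

\begin{lem}[cf.\ \cite{Wad}] \label{lem_fox}
Up to $\doteq$, the family $W(P,k)$ is independent of $k$ and unchanged by strong Tietze transformations.
\end{lem}

\begin{proof}
Fox's fundamental formula gives $\sum_j A_{ij}(x_j - 1) = 0$.
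So if we multiply the column of $x_l$ in $A_k$ on the right by $x_l - 1$, column operations turn it into the column of $x_k$ multiplied by $-(x_k - 1)$.
Thus $\Det A_k \Det(x_l - 1) \doteq \Det A_l \Det(x_k - 1)$.
The first three transformations multiply a row by $-1$, multiply it on the left by $w$, or add another row to it.
The fourth borders $A_k$ by a row and a column, the new column being ${}^t(0, \dots, 0, 1)$.
\end{proof}

We therefore write $W(P)$ for $W(P,k)$.

%%%%%%% Section 3 %%%%%%%
\section{Sign-determined Reidemeister torsion}

We follow the conventions of \cite{K} and \cite{T2}.
Let $C_*$ be a finite-dimensional chain complex over a field, with bases $c_i$ of $C_i$ and $h_i$ of $H_i(C_*)$.
Choose cycles $\tilde{h}_i$ representing $h_i$, and sequences $s_i$ in $C_i$ such that $\partial s_i$ is a basis of $\im \partial_i$.
Then
\[ \tor(C_*) := (-1)^{|C_*|} \prod_i [\partial s_{i+1}, \tilde{h}_i, s_i / c_i]^{(-1)^{i+1}}, \]
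where $[u/c]$ is the determinant of $u$ in the basis $c$, and
\[ |C_*| := \sum_j \Bigl( \sum_{i \leq j} \dim C_i \Bigr) \Bigl( \sum_{i \leq j} \dim H_i(C_*) \Bigr). \]

Let $X$ be a finite CW-complex with a homotopy equivalence to $E_K$.
Order and orient its cells, and lift them to the universal cover $\widetilde{X}$.
Let $G_K$ act on the right of $C_*(\widetilde{X})$ by $\sigma \cdot \gamma := \gamma^{-1} \sigma$.
Each lifted cell gives a block of $n$ basis vectors of $C_*(\widetilde{X}) \otimes_{\Phi} F(t)^{\oplus n}$.
Let $\tau(X)_{\rho}$ be the torsion of this complex if it is acyclic, and $0$ otherwise.
Let $\tau_0(X)$ be the sign of $\tor(C_*(X;\R))$, taken with the same cells and the homology bases $[pt]$ and $[\mu]$.
Turaev's \textit{sign-determined torsion} is $\tau_0(X)^n \tau(X)_{\rho}$.

Recall that a simple homotopy equivalence is a map homotopic to a composite of elementary expansions and collapses.
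We use two classical facts.
Subdivisions and PL collapses are simple homotopy equivalences, and a handle decomposition of a compact PL manifold gives a simple homotopy equivalence to the CW-complex formed by the cores of the handles.
(See \cite{Co}, \cite{M2}, \cite{RS}.)
The next two lemmas are also standard in substance (cf.\ \cite{T1}, \cite{T2}).

\begin{lem} \label{lem_simple}
Up to $\doteq$, the family $\tau(X)$ is independent of the choices above and invariant under simple homotopy equivalence.
\end{lem}

\begin{proof}
A change of choices permutes the blocks or multiplies them by matrices $\Phi(\pm \gamma)$.
Suppose that an elementary expansion adds cells $e^q$ and $e^{q+1}$.
This does not affect acyclicity.
List the new cells last, and lift and orient them so that $\partial \tilde{e}^{q+1} - \tilde{e}^q$ lies in $C_q(\widetilde{X})$.
Append the block of $\tilde{e}^{q+1}$ to $s_{q+1}$.
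The only change in the torsion is the sign of moving $n$ vectors past $s_q$.
By acyclicity the length of $s_q$ is congruent modulo $2$ to $n\nu$, where $\nu$ is the number of cells of dimension less than $q$.
So the sign is $(-1)^{n\nu} = \Det((-1)^{\nu})_{\rho}$.
\end{proof}

\begin{lem} \label{lem_sign}
The function $\tau(X)_{\triv}$ has a simple pole at $t = 1$, and the sign of its residue is $\tau_0(X)$.
\end{lem}

\begin{proof}
The complex $C_*(\widetilde{X}) \otimes_{\alpha} \R[t,t^{-1}]$ specializes at $t = 1$ to $C_*(X;\R)$.
Choose the $s_i$ for $C_*(X;\R)$, and regard them as chains of the former complex with constant coefficients.
Let $v$ be a lifted vertex, and let $z$ be the lift starting at $v$ of an edge loop homologous to $\mu$, so that $\partial z = (t^{-1} - 1) v$.
Put
\[ \Pi(t) := [\partial s_1, v / c_0]^{-1} \, [\partial s_2, z, s_1 / c_1] \prod_{i \geq 2} [\partial s_{i+1}, s_i / c_i]^{(-1)^{i+1}}. \]
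All these determinants are nonzero at $t = 1$.
Let $\nu$ be the number of vertices of $X$.
Then $|C_*(X;\R)| \equiv \nu \bmod 2$, so $\tor(C_*(X;\R)) = (-1)^{\nu} \Pi(1)$.
Over $\R(t)$ the complex is acyclic, and we may compute its torsion with $(z, s_1)$ in place of $s_1$.
This gives $\tau(X)_{\triv} = (-1)^{\nu - 1} \Pi(t) / (t^{-1} - 1)$, whose residue is also $(-1)^{\nu} \Pi(1)$.
\end{proof}

%%%%%%% Section 4 %%%%%%%
\section{Construction}

For a nonzero Laurent polynomial, $\hdeg$ and $\ldeg$ denote its highest and lowest exponents.
They extend to quotients by subtraction.
Let $f$ be a family such that $f_{\triv}$ has a simple pole at $t = 1$.
We define its \textit{normalization} by
\[ \widetilde{f}_{\rho} := \frac{\delta^n}{(\epsilon t^n)^{d}} \, f_{\rho},
\qquad \delta := \sgn \Res_{t=1} f_{\triv},
\qquad d := \frac{\hdeg f_{\triv} + \ldeg f_{\triv}}{2}. \]
Half-integer powers are formed with $t^{1/2}$ and a fixed square root $\epsilon^{1/2}$.

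\begin{lem} \label{lem_norm}
If $f \doteq f'$, then $f$ and $f'$ have the same normalization.
\end{lem}

\begin{proof}
By \eqref{eq_unit} we have $f'_{\rho} = \sigma^n (\epsilon t^n)^l f_{\rho}$, where $\sigma = \pm 1$ and $l \in \Z$ do not depend on $\rho$.
Taking $\rho = \triv$ shows that $\delta$ changes to $\sigma \delta$ and $d$ to $d + l$.
\end{proof}

\begin{defn}[{\cite[Definition 4.4]{K}}] \label{def_delta}
Let $P$ be strongly Tietze equivalent to a Wirtinger presentation of $G_K$, and let $\alpha(x_k) = t^e \neq 1$.
The \textit{normalized twisted Alexander invariant} $\widetilde{\Delta}_{K,\rho}$ is the value at $\rho$ of the normalization of $W(P,k)$.
\end{defn}

By \eqref{eq_res}, here $\delta = \sgn(e \det \varphi(A_k))$, and $2d = \hdeg \det \alpha(A_k) + \ldeg \det \alpha(A_k) - e$.
So this is exactly the formula of \cite{K}.

\begin{thm} \label{thm_inv}
$\widetilde{\Delta}_{K,\rho}$ does not depend on the diagram, on $P$ or on $k$.
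\end{thm}

As usual, a diagram of $K$ is a regular projection of a knot obtained from $K$ by an ambient isotopy.
The isotopy identifies the two groups up to conjugation, and conjugation does not affect $\Det$.
We use Reidemeister's theorem in the form given by its general position proof: an isotopy between two diagrams can be deformed, relative to its ends, into a finite sequence of planar isotopies and Reidemeister moves.

A \textit{cut diagram} $D$ is a diagram divided by $2m \geq 2$ points into \textit{overpasses} $a_1, \dots, a_m$ and \textit{underpasses} $b_1, \dots, b_m$.
The two kinds alternate along the knot, and at each crossing the upper strand lies in an overpass and the lower strand in an underpass.
We place the overpasses of $K$ just above the plane and the underpasses just below it.
In the plane, take pairwise disjoint thin disk neighborhoods $U_j$ of the $a_j$ and pairwise disjoint thin disk neighborhoods $V_i$ of the $b_i$.
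Their boundaries are taken in general position and oriented counterclockwise.

Use $\infty$ as the base point.
For a point $p$ of the plane off the diagram, let $g(p) \in G_K$ be the class of the upward vertical line through $p$.
The function $g$ is constant on each region.
Let $x_j$ be the meridian that comes from above and encircles $a_j$.
If $p$ and $q$ face each other across $a_j$, then the loop $g(p)^{-1} g(q)$ goes down through $p$ and up through $q$.
Hence
\begin{equation} \label{eq_step}
g(q) = g(p) \, x_j^{\pm 1},
\end{equation}
the sign depending on the side of $a_j$ on which $p$ lies.

The curve $\partial V_i$ meets the diagram only in overpasses.
Let $r_i$ be the word in the $x_j^{\pm 1}$ read along it from a starting point $p_i$, and let
\[ P_i := \langle x_1, \dots, x_m \mid r_h \ (h \neq i) \rangle. \]
These are the \textit{over presentations} of $G_K$ \cite[Chapter VI]{CF}.
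If $D$ has just one short underpass at each crossing, they are the Wirtinger presentations, up to conjugation and inversion of relators.
(For a diagram without crossings take $m = 1$.)

When a curve crosses the diagram, we call the new value of $g$ minus the old one the \textit{jump} at that point.
It lies in $\Z[G_K]$, and the jumps along a closed curve add up to zero.

\begin{defn}
$N = N(D)$ is the $m \times m$ matrix whose entry $N_{ij}$ is the sum of the jumps along $\partial V_i$ at the points of $a_j$.
\end{defn}

Let $D'$ be the cut diagram obtained from $D$ by a half turn of $\R^3$ about a line in the plane.
It is again a diagram of $K$.
Its overpasses are the $b_i$ and its underpasses are the $a_j$.

\begin{lem} \label{lem_N}
\textup{(i)} $N_{ij} = g(p_i) \dfrac{\partial r_i}{\partial x_j} (x_j - 1)$.

\textup{(ii)} $N(D') = N(D)^*$.

\textup{(iii)} Every row and every column of $N$ has sum zero.
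\end{lem}

\begin{proof}
(i) Write $r_i = w x_j^{\pm 1} w'$ at an occurrence of $x_j$.
By \eqref{eq_step} the corresponding jump is $g(p_i) w (x_j^{\pm 1} - 1)$.
The same occurrence contributes $w (x_j^{\pm 1} - 1)$ to $\frac{\partial r_i}{\partial x_j}(x_j - 1)$.

(ii) The oriented boundary of $U_j \cap V_i$ consists of $\partial V_i \cap U_j$ and $\partial U_j \cap V_i$.
The first part meets the diagram exactly in $\partial V_i \cap a_j$, and the second exactly in $\partial U_j \cap b_i$.
Since the total jump is zero, $N_{ij}$ is also the sum of the jumps along $\partial U_j$, traversed \emph{clockwise}, at the points of $b_i$.
The half turn exchanges clockwise with counterclockwise and replaces $g$ by $g^{-1}$.
Thus $N(D')_{ji} = \overline{N_{ij}}$.

(iii) The sum of the $i$-th row is the total jump along $\partial V_i$.
For the columns, apply this to $D'$ and use (ii).
\end{proof}

Let $N^{ik}$ be $N$ without its $i$-th row and $k$-th column.
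By (iii), adding all the other rows of $N^{ik}$ to one row turns it into the negative of the deleted row, and likewise for columns.
Therefore
\[ \Omega(D) := \frac{\Det N^{ik}}{\Det(\mu - 1)^m} \]
is independent of $i$ and $k$ up to $\doteq$.
Every $x_j$ is conjugate to $\mu$, so (i) gives
\begin{equation} \label{eq_W}
W(P_i) \doteq \Omega(D) \quad \text{for every } i.
\end{equation}
From (ii), \eqref{eq_star} and $\mu^{-1} - 1 = -\mu^{-1}(\mu - 1)$ we obtain
\begin{equation} \label{eq_turn}
\Omega(D') \doteq \Omega(D)^{\dagger}.
\end{equation}

\begin{lem} \label{lem_Omega}
Up to $\doteq$, the family $\Omega(D)$ is the same for all cut diagrams of $K$.
\end{lem}

\begin{proof}
Two cuttings of one diagram differ by sliding cut points along edges, which does not change $N$, and by inserting or deleting pairs of adjacent cut points.
Suppose that a pair creates a short underpass $b_0$ which splits an overpass into $a_j$ and $a_0$.
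The new row has only two nonzero entries, in the columns $j$ and $0$, and the latter has the form $\pm \gamma (x_j - 1)$ with $\gamma \in G_K$.
Delete the column $j$ and a row $i \neq 0$.
What remains is block triangular, with diagonal blocks $\pm \gamma (x_j - 1)$ and the old $N^{ij}$.
As $m$ has increased by one, $\Omega$ is unchanged up to $\doteq$.
Creating a short overpass is the same operation on $D'$, so this case follows from \eqref{eq_turn}.

With a suitable cutting, a Reidemeister move redraws one underpass $b_i$ and keeps its endpoints and all the other passes fixed.
For the first move, put a cut point on the curl and let $b_i$ be the underpass that ends there.
For the second and third moves, let $b_i$ contain the lowest strand and put the other strands in overpasses, except for a short underpass where the middle strand of the third move passes under the top one.
The move is then an isotopy supported below the plane, so it fixes the elements $x_j$.
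It also fixes the words $r_h$ for $h \neq i$, which depend only on $\partial V_h$ and the overpasses.
Hence $P_i$ is the same before and after the move, and \eqref{eq_W} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_inv}]
By Lemma \ref{lem_fox}, \eqref{eq_W} and Lemma \ref{lem_Omega}, all the families $W(P,k)$ in Definition \ref{def_delta} are equivalent under $\doteq$.
By Lemma \ref{lem_norm} they have the same normalization.
\end{proof}

\begin{exmp}
Take the standard diagram of a trefoil, with a short underpass at each crossing.
With a suitable orientation and numbering, $g$ equals $1$ outside, $x_1$, $x_2$, $x_3$ on the three petals, and $c = x_1 x_2 = x_2 x_3 = x_3 x_1$ in the center.
Up to an overall sign,
\[ N = \begin{pmatrix}
x_1 - 1 & 1 - x_1 - x_2 + c & x_2 - c \\
x_3 - c & x_2 - 1 & 1 - x_2 - x_3 + c \\
1 - x_3 - x_1 + c & x_1 - c & x_3 - 1
\end{pmatrix}. \]
Thus $\Omega(D)_{\triv} = (t^2 - t + 1)/(t - 1)$ and $\widetilde{\Delta}_{K,\triv} = (t - 1 + t^{-1})/(t^{1/2} - t^{-1/2})$.
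\end{exmp}

%%%%%%% Section 5 %%%%%%%
\section{Duality and the relation to Reidemeister torsion}

Fix a cut diagram $D$ and write $\Omega = \Omega(D)$.
Its normalization is $\widetilde{\Delta}_{K,\rho}$.
Since $D'$ is a diagram of the same knot, \eqref{eq_turn} and Lemma \ref{lem_Omega} give
\begin{equation} \label{eq_self}
\Omega^{\dagger} \doteq \Omega.
\end{equation}

To state the duality we must choose the square roots compatibly, as is implicit in \cite{K}.
Extend the involution of $F$ to an automorphism of an algebraic closure, and put $\overline{t^{1/2}} = t^{-1/2}$.
For $\rho^{\dagger}$ we use the square root $1/\overline{\epsilon^{1/2}}$ of $\det \rho^{\dagger}(\mu) = 1/\bar{\epsilon}$.

\begin{thm} \label{thm_dual}
Every representation $\rho \colon G_K \to GL_n(F)$ satisfies
\[ \widetilde{\Delta}_{K,\rho^{\dagger}} = (-1)^n \, \overline{\widetilde{\Delta}_{K,\rho}}. \]
\end{thm}

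\begin{proof}
Let $\delta$ and $d$ be the constants of $\Omega$.
Since $\Omega^{\dagger}_{\triv}(t) = \Omega_{\triv}(t^{-1})$ and the pole at $t = 1$ is simple, the constants of $\Omega^{\dagger}$ are $-\delta$ and $-d$.
By \eqref{eq_self} and Lemma \ref{lem_norm} we may compute $\widetilde{\Delta}_{K,\rho^{\dagger}}$ from $\Omega^{\dagger}$, which gives
\[ \widetilde{\Delta}_{K,\rho^{\dagger}}
= (-\delta)^n (\bar{\epsilon}^{-1} t^n)^{d} \, \overline{\Omega_{\rho}}
= (-1)^n \, \overline{\delta^n (\epsilon t^n)^{-d} \, \Omega_{\rho}}. \qedhere \]
\end{proof}

For a unitary $\rho$ we have $\rho^{\dagger} = \rho$ and the two square roots agree, so the theorem is an exact symmetry of $\widetilde{\Delta}_{K,\rho}$.

\begin{defn}[{\cite[Definition 5.1]{K}}]
Let $X$ be a triangulation of $E_K$, or any finite CW-complex with a simple homotopy equivalence to it.
The \textit{normalized torsion} is
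\[ \widetilde{T}_{K,\rho} := \frac{\tau_0(X)^n}{(\epsilon t^n)^{d'}} \, \tau(X)_{\rho},
\qquad d' := \frac{\hdeg \tau(X)_{\triv} + \ldeg \tau(X)_{\triv}}{2}. \]
\end{defn}

\begin{thm} \label{thm_tor}
Every representation $\rho \colon G_K \to GL_n(F)$ satisfies
\[ \widetilde{\Delta}_{K,\rho} = \widetilde{T}_{K,\rho}. \]
In particular, $\widetilde{T}_{K,\rho}$ is independent of $X$, and $\widetilde{\Delta}_{K,\rho} \neq 0$ if and only if the twisted chain complex is acyclic.
\end{thm}

We first recall why an over presentation gives a spine of the exterior.

\begin{lem} \label{lem_spine}
$E_K$ is simple homotopy equivalent to the $2$-complex $Y$ of the presentation $P_m$, compatibly with the identifications of the groups.
\end{lem}

\begin{proof}
The plane together with $\infty$ divides $S^3$ into two balls.
The part of $E_K$ in the upper ball is a handlebody.
Its $1$-handles represent the $x_j$, and their cocores are the vertical disks between the overpasses and the plane.
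For each $i < m$, push the interior of $V_i$ down below its underpass, and thicken the resulting disk to a $2$-handle.
This handle is attached along $\partial V_i$, that is, along the word $r_i$.
These handles cut the lower ball into $m$ balls, each of which meets $K$ in one unknotted arc.
The part of $E_K$ in such a ball is a product of an annulus and an interval, and it collapses from the wall of the tunnel onto the rest of its boundary.
Hence $E_K$ collapses onto the union of the handlebody and the $2$-handles, whose cores form $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tor}]
Let $A$ be the Fox matrix of $P_m$.
For the standard lifts of the cells, the twisted chain complex of $Y$ is
\[ F(t)^{\oplus n(m-1)} \xrightarrow{\ \Phi(A^*)\ } F(t)^{\oplus nm}
\xrightarrow{\ (\Phi(x_j^{-1} - 1))_j\ } F(t)^{\oplus n}. \]
The conjugates appear because $\sigma \cdot \gamma = \gamma^{-1} \sigma$.
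As $\Phi(x_m^{-1} - 1)$ is invertible, the complex is acyclic exactly when $\Phi(A_m^*)$ is invertible.
In that case take for $s_1$ the block of $x_m$ and for $s_2$ the whole basis.
In both cases we find
\[ \tau(Y) = \frac{\Det A_m^*}{\Det(x_m^{-1} - 1)} = W(P_m, m)^{\dagger}. \]
Now Lemmas \ref{lem_simple} and \ref{lem_spine}, together with \eqref{eq_W} and \eqref{eq_self}, give
\[ \tau(X) \doteq \tau(Y) \doteq \Omega^{\dagger} \doteq \Omega. \]
By Lemma \ref{lem_sign}, $\widetilde{T}_{K,\rho}$ is the normalization of $\tau(X)$.
By Lemma \ref{lem_norm} it equals the normalization of $\Omega$, which is $\widetilde{\Delta}_{K,\rho}$.
\end{proof}

\begin{rem}
Theorems \ref{thm_dual} and \ref{thm_tor} together give the duality for normalized torsion, $\widetilde{T}_{K,\rho^{\dagger}} = (-1)^n \overline{\widetilde{T}_{K,\rho}}$, including the statement that $\rho$ and $\rho^{\dagger}$ are simultaneously acyclic.
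This is \cite[Theorem 5.5]{K}, from which the two equalities were derived there.
\end{rem}

%%%%%%% References %%%%%%%
\end{document}
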